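\documentclass{article}
\usepackage{amssymb, amsthm, amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}

\newcommand{\DT}{\mathrm{DT}}
\newcommand{\DTe}{\mathrm{DT}_{exc}}
\newcommand{\hDT}{\widehat{\mathrm{DT}}}
\newcommand{\hDTe}{\widehat{\mathrm{DT}}_{exc}}
\newcommand{\TP}{\pi\mbox{-}\mathrm{PT}}
\newcommand{\hTP}{\pi\mbox{-}\widehat{\mathrm{PT}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Pp}{\mathcal{P}_{\pi}}
\newcommand{\MO}{\mathcal{M}(\mathcal{O})}
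\newcommand{\fM}{\mathfrak{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pt}{\mathrm{pt}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newenvironment{pf}{\noindent {\bf Proof:}}{\hfill $\blacksquare$ \medskip}

\title{Curve counting invariants for arbitrary contractions of Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi:Y\to X$ be a birational contraction of a projective Calabi-Yau threefold. Bryan and Steinberg proved that the partition function of $\pi$-stable pairs is $\DT(Y)/\DTe(Y)$ when $Y$ is the distinguished crepant resolution of a hard Lefschetz orbifold. We extend their theorem to every contraction, with no condition on the singularities of $X$ or on the dimension of the fibres. When divisors are contracted to points, the pairs become objects of a tilted category and the two DT series are summed over twists by those divisors. The identity then holds after a change of variables which is itself determined by $\DTe(Y)$. As an application we find the exact range of the unmodified formula: it holds if and only if no divisor is contracted to a point.
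\end{abstract}

\tableofcontents

\section{Introduction}

Let $Y$ be a smooth complex projective threefold with $K_Y\cong\OO_Y$. By a \emph{contraction} we mean a birational morphism $\pi:Y\to X$ onto a normal projective variety. One would like to count curves on $Y$ while discarding those which $\pi$ collapses. For generating series this means dividing the Donaldson-Thomas (DT) partition function by its exceptional part. Bryan and Steinberg \cite{BS} found the objects which this quotient counts, for the contractions that occur in the crepant resolution conjecture of \cite{BCY}. Those contractions have fibres of dimension at most one. In this article we treat all contractions.

\subsection*{Donaldson-Thomas theory and $\pi$-stable pairs}

Let $K(Y)$ be the Grothendieck group of $Y$ modulo the kernel of the Chern character, and let $F_1K(Y)$ be the subgroup spanned by sheaves of dimension at most one. We write $\OO$ for $\OO_Y$ and for its class, and $v(D)$ for the twist of a class $v$ by $\OO(D)$. A \emph{curve} is a closed subscheme of dimension at most one. A sheaf is \emph{vertical} if it is supported on finitely many fibres of $\pi$.

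For $\alpha\in F_1K(Y)$, the invariant $\DT^\alpha(Y)$ is the Euler characteristic of the Hilbert scheme of curves of class $\alpha$, weighted by Behrend's function \cite{Beh}. Put
$$
\DT(Y)=\sum_{\alpha}\DT^\alpha(Y)q^\alpha,\qquad
\DTe(Y)=\sum_{\pi_*\ch_2(\alpha)=0}\DT^\alpha(Y)q^\alpha .
$$
We call the classes in the second sum \emph{exceptional}.

Let $\Pp$ be the category of vertical sheaves $P$ with $\dim P\le 1$ and $H^1(Y,P)=0$. Let $\MO$ be the stack of maps $\OO\to G$, where $G$ is a sheaf of dimension at most one. Following \cite{BS}, such a map is a \emph{$\pi$-stable pair} if its cokernel is in $\Pp$ and $\Hom(\Pp,G)=0$. Weighting these pairs by the Behrend function of $\MO$ and by $q^{[G]}$ gives a series $\TP(Y)$. The main theorem of \cite{BS} is the identity
\begin{equation}\label{bs}
\TP(Y)=\frac{\DT(Y)}{\DTe(Y)} .
\end{equation}
It is proved there when $H^1(Y,\OO)=0$, the variety $X$ is the coarse space of a hard Lefschetz Calabi-Yau orbifold, and $Y$ is the resolution given by the Hilbert scheme of that orbifold.

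\subsection*{Earlier work}

The argument of \cite{BS} applies whenever $H^1(Y,\OO)=0$ and the fibres have dimension at most one. P\u{a}durariu \cite{Pad} states the theorem in that generality, constructs a virtual class, and studies an analogue for threefolds which are not Calabi-Yau. Beentjes, Calabrese and Rennemo \cite{BCR} use (\ref{bs}) to prove the hard Lefschetz crepant resolution conjecture, as an equality of rational functions.

For two-dimensional fibres, the closest work we know is Toda's article \cite{TodP2} on the contraction of a plane $D\cong\PP^2$ to a point of type $\frac13(1,1,1)$. He writes the stable pair invariants of the orbifold as polynomials in those of $Y$ and in the generalized DT invariants of local $\PP^2$. Two features of our answer are already present there: one must allow twists by $\OO(kD)$, and the Euler form does not vanish on vertical sheaves. His method rests on the McKay equivalence and on the stability conditions of local $\PP^2$. A general contraction has no orbifold model, and its fibres may be reducible, non-normal or irregular surfaces. We therefore work on $Y$ alone and use no classification of singularities.

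\subsection*{Perverse $\pi$-stable pairs}

Let $\Lambda$ be the free abelian group on the prime divisors which $\pi$ contracts to points. Thus $\Lambda=0$ exactly when all fibres have dimension at most one.

Since two-dimensional sheaves will appear, the variables must record the Euler form $\chi(-,-)$. Let $\TT$ be the commutative Poisson algebra with $\QQ$-basis $x^v$, for $v\in K(Y)$, and
$$
x^vx^w=(-1)^{\chi(v,w)}x^{v+w},\qquad \{x^v,x^w\}=\chi(v,w)\,x^vx^w .
$$
Set $q^\alpha=x^{\OO-\alpha}/x^{\OO}$. For $\alpha\in F_1K(Y)$ these monomials multiply as usual and Poisson commute. Counting the sheaves $I_C(D)$ in place of the ideal sheaves $I_C$ gives
$$
\hDT(Y)=\sum_{D\in\Lambda}\ \sum_{\alpha}\DT^\alpha(Y)\,q^{\OO-\OO(D)+\alpha(D)} .
$$
Restricting to exceptional $\alpha$ gives $\hDTe(Y)$. These two series involve only the ordinary DT invariants. They lie in a completion of $\TT$ defined in section~\ref{sec:hall}.

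In section~\ref{sec:pairs} we tilt $\coh(Y)$, using the slope of vertical sheaves, and obtain an abelian category $\cA$. Let $\cA_0\subset\cA$ consist of the objects with vertical cohomology sheaves. A \emph{perverse $\pi$-stable pair} is an object $E\in\cA$, isomorphic to the ideal sheaf of a curve away from finitely many fibres, such that
\begin{enumerate}
\item every non-zero quotient of $E$ in $\cA_0$ has $\chi<0$, and
\item every subobject of $E$ in $\cA_0$ has $\chi\ge0$.
\end{enumerate}
We will show that those of a given class form a constructible set of finite type. Their Behrend-weighted count, with $E$ contributing to $q^{\OO-[E]}$, is a series $\hTP(Y)$.

\subsection*{Main results}

\begin{theorem}\label{main}
Suppose that $H^1(Y,\OO)=0$, and let $\pi:Y\to X$ be any contraction. Then
$$
\bS\bigl(\hTP(Y)\bigr)=\frac{\hDT(Y)}{\hDTe(Y)} ,
$$
where $\bS$ is an invertible change of variables $q^\alpha\mapsto g_\alpha q^\alpha$ preserving the product and the bracket. The $g_\alpha$ are series supported on the lattice spanned by vertical sheaves. They are determined by $\hDTe(Y)$ through the rule of theorem~\ref{rule}.

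If $\Lambda=0$, then $g_\alpha=1$ for all $\alpha\in F_1K(Y)$, and the two sides are those of (\ref{bs}).
\end{theorem}

In particular the theorem applies to every projective crepant resolution of the coarse space of a Calabi-Yau orbifold, hard Lefschetz or not. One may ask whether the modifications were needed. They always are when $\Lambda\neq 0$.

\begin{theorem}\label{range}
Let $\pi:Y\to X$ be any contraction, with no assumption on $H^1(Y,\OO)$. The identity (\ref{bs}) holds if and only if $\pi$ contracts no divisor to a point.
\end{theorem}

The substance of theorem~\ref{range} is the ``only if''. It is easy to find curves of high genus in a contracted surface, but one must show that their virtual counts do not all cancel. We obtain this, in corollary~\ref{nonzero}, from the exceptional part of theorem~\ref{main} and the rule for $\bS$.

\begin{remark}
When $\Lambda\neq0$, the pairs and $\bS$ involve the choice of a polarization $\omega$ and a small number $\epsilon$. The right-hand side of theorem~\ref{main} does not. As in \cite{BS}, we construct the moduli spaces only as constructible sets, and we do not prove that they are proper.
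\end{remark}

Several of our tools are borrowed. Wall-crossing through torsion pairs is the method of \cite{Bri2, BS, TodHall, BCR}, and its reading as an automorphism of a torus comes from \cite{KS, Nag}. The sum over $\Lambda$ resembles the dual partition function of \cite{NO}. Perverse sheaves for one-dimensional fibres are Bridgeland's \cite{Bri0}, and other versions for threefolds with two-dimensional fibres appear in \cite{TodExt, SS}. The recursion in section~\ref{sec:rule} adapts an idea of Feyzbakhsh and Thomas \cite{FT}, who recover sheaf counts from curve counts at a Joyce-Song wall. In our setting it needs only Bogomolov's inequality on $\PP^2$.

Section~\ref{sec:stab} studies slope stability of vertical sheaves. Section~\ref{sec:pairs} defines the pairs and shows that $\OO$ is the only exceptional one. Sections~\ref{sec:bound} and~\ref{sec:hall} supply boundedness and the Hall algebra, and section~\ref{sec:eq} proves the wall-crossing identities. Section~\ref{sec:rule} determines $\bS$ and proves the two theorems. We assume $H^1(Y,\OO)=0$ until the last step of the proof of theorem~\ref{range}.

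\section{Stability of vertical sheaves}\label{sec:stab}

Grauert-Riemenschneider vanishing gives $R\pi_*\OO_Y=\OO_X$. Fix a very ample divisor $\omega$ on $Y$, and let $L$ be the pull-back of an ample divisor on $X$.

Let $K_\pi\subset K(Y)$ be the span of the vertical sheaves. Every $v\in K_\pi$ satisfies $v(L)=v$. Conversely, a sheaf $F$ with $[F(L)]=[F]$ is vertical: for $m\gg0$ the sheaf $\pi_*F(m\omega)$ has constant Hilbert polynomial, and its support is the image of the support of $F$. So being vertical depends only on the class of a sheaf.

For $v\in K(Y)$ put
$$
r(v)=\omega^2\cdot\ch_1(v)\in\ZZ,\qquad d(v)=-\omega\cdot\ch_2(v)\in\tfrac12\ZZ .
$$
If $v$ has rank zero, Riemann-Roch gives
\begin{equation}\label{rr}
\chi(v(m\omega))=\tfrac12r(v)m^2-d(v)m+\chi(v).
\end{equation}
If moreover $r(v)>0$, its \emph{slope} is $\mu(v)=-d(v)/r(v)$. A vertical sheaf is \emph{semistable} if it is pure of dimension two and has no subsheaf of larger slope. This is the usual slope stability of two-dimensional sheaves \cite[\S1.6]{HL}.

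\begin{lemma}\label{hodge}
The quadratic form $-\omega\cdot D^2$ is positive definite on $\Lambda\otimes\mathbb{R}$. There is an effective $W\in\Lambda$ with $\omega\cdot W\cdot D<0$ for all non-zero effective $D\in\Lambda$.
\end{lemma}

\begin{pf}
A general surface in $|\omega|$ is smooth and maps birationally to its image. The generators of $\Lambda$ cut out on it contracted curves without common components, and the intersection matrix of such curves is negative definite. Choose $W\in\Lambda$ pairing negatively with each generator, and write $W=W_+-W_-$ with $W_\pm$ effective and without common components. If $W_-\ne0$ then $\omega\cdot W\cdot W_-\ge-\omega\cdot W_-^2>0$, a contradiction.
\end{pf}

By the lemma we may fix $\epsilon>0$ such that $-\frac12\omega\cdot D^2\ge\epsilon\,\omega^2\cdot D$ for all $D\in\Lambda$. For $D$ non-zero and effective this says
\begin{equation}\label{eps}
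\mu(\OO_D)\ge\epsilon,\qquad \mu(\OO_D(D))\le-\epsilon .
\end{equation}
For any curve $C$ and any $D\in\Lambda$ we also have
\begin{equation}\label{dpos}
d(I_C(D))=\omega\cdot C-\tfrac12\omega\cdot D^2\ge0 .
\end{equation}

The next lemma is a Bogomolov inequality whose error term is linear in $r$. The linearity will be essential in section~\ref{sec:rule}.

\begin{lemma}\label{bog}
Every semistable vertical sheaf $F$ is an $\OO_W$-module. There is a constant $c$, independent of $F$, such that $v=[F]$ satisfies
\begin{equation}\label{bogineq}
\chi(v)\le\frac{d(v)^2}{2r(v)}+c\,r(v).
\end{equation}
\end{lemma}

\begin{pf}
Twisting by $\OO(-W)$ strictly raises the slope of a two-dimensional vertical sheaf. A non-zero image of $F(-W)\to F$ would therefore be a subsheaf of $F$ of slope greater than $\mu(F)$. So this map is zero.

Choose a finite map $p:W\to\PP^2$ with $p^*\OO(1)=\OO_W(\omega)$, and a surjection $\OO(-a)^N\to p_*\OO_W$. Define the slope of a sheaf on $\PP^2$ to be $c_1/\mathrm{rank}+3/2$. By (\ref{rr}), $p_*F$ is torsion-free of rank $r(F)$ and slope $\mu(F)$. Let $M_1,\dots,M_l$ be its Harder-Narasimhan factors, with ranks $r_i$ and slopes $\mu_1>\dots>\mu_l$.

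The $\OO_W$-submodule of $F$ generated by $M_1$ is a quotient of $M_1(-a)^N$, so $\mu_1-a\le\mu(F)$. The non-zero map of $\OO_W$-modules $F\to\mathcal{H}om(p_*\OO_W,M_l)$ has image inside $M_l(a)^N$, so $\mu(F)\le\mu_l+a$. Hence $|\mu_i-\mu(F)|\le a$ for all $i$. Bogomolov's inequality on $\PP^2$ gives $\chi(M_i)\le\frac12r_i\mu_i^2$. Summing,
$$
\chi(F)\le\tfrac12r(F)\mu(F)^2+\tfrac12\sum r_i(\mu_i-\mu(F))^2 ,
$$
and we may take $c=a^2/2$.
\end{pf}

Let $\cF$ be the extension closure of the semistable vertical sheaves of slope at most $-\epsilon$. Let $\cT$ be the extension closure of those of slope greater than $-\epsilon$, together with all vertical sheaves of dimension at most one. Then $(\cT,\cF)$ is a torsion pair in the category of vertical sheaves.

\begin{lemma}\label{vanish}
We have $H^0(Y,F)=0$ for $F\in\cF$, and $H^2(Y,T)=0$ for $T\in\cT$.
\end{lemma}

\begin{pf}
The image of a non-zero map $\OO\to F$ is pure of dimension two, so it is $\OO_D$ for some effective $D\in\Lambda$. This contradicts (\ref{eps}).

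If $H^2(Y,T)\neq0$, Serre duality gives a non-split extension $0\to\OO\to G\to T\to0$. The torsion-free quotient of $G$ contains $\OO$, and is of the form $I_C(D)$ with $D\in\Lambda$ effective. If $D=0$, this quotient equals $\OO$ and the extension splits. Otherwise $I_C(D)/\OO$ is a quotient of $T$. It is also a subsheaf of $\OO_D(D)$ with cokernel $\OO_C(D)$, so it is pure of slope at most $-\epsilon$. This contradicts $T\in\cT$.
\end{pf}

\begin{lemma}\label{open}
In a flat family of sheaves $G$ on $Y$ over a base of finite type, the conditions $\Hom(G,\cF)=0$ and $\Hom(\cT,G)=0$ are open.
\end{lemma}

\begin{pf}
If the first condition fails, $G$ has a semistable vertical quotient of slope at most $-\epsilon$. By lemma~\ref{bog} this is a quotient of $G|_W$. By Grothendieck's lemma \cite[lemma 1.7.9]{HL}, such quotients have finitely many classes. Conversely, any quotient in one of these classes is vertical and not in $\cT$. So the condition fails precisely on the image of a projective relative Quot scheme.

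The second condition says that the largest vertical subsheaf of $G$ is in $\cF$. Associated points vary constructibly in families, so after stratifying the base these subsheaves form flat families. In such a family, purity and an upper bound on the slopes of subsheaves are open conditions \cite[\S2.3]{HL}. Thus the second condition is constructible. It fails exactly when $G$ has a non-zero vertical subsheaf with $r=0$ or with $\mu>-\epsilon$. By properness of Quot schemes, failure is preserved under specialization.
\end{pf}

\section{Perverse $\pi$-stable pairs}\label{sec:pairs}

\subsection*{Categorical constructions}

The category $\cT$ is closed under quotients and extensions in $\coh(Y)$, so it is a torsion class. Tilting gives the heart
$$
\cA=\{E\in D^b(Y):\ \cH^i(E)=0\ (i\neq0,1),\ \cH^1(E)\in\cT,\ \Hom(\cT,\cH^0(E))=0\}.
$$
Let $\fM$ be Lieblich's algebraic stack of complexes on $Y$ without negative self-extensions. The tilt at a torsion pair whose two classes are open is an open substack of $\fM$ \cite[appendix]{AB}. So $\cA$ is open, by lemma~\ref{open}. From now on subobjects and quotients are taken in $\cA$, unless we speak of subsheaves or of quotients of sheaves.

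Let $\cA_0\subset\cA$ consist of the objects which vanish away from finitely many fibres. It is a Serre subcategory, and it is open because it is cut out by the condition $[E]\in K_\pi$. Its objects are the extensions of an object of $\cT[-1]$ by an object of $\cF$. Lemma~\ref{vanish} gives
\begin{equation}\label{amp}
H^i(Y,A)=0\quad\text{for } A\in\cA_0,\ i\neq1,2 .
\end{equation}
By Serre duality, $\Hom(\OO,\cA_0)=\Hom(\cA_0,\OO)=0$. We abbreviate $H^i(Y,A)$ to $H^i(A)$.

Let $\cI$ be the collection of sheaves $I_C(D)$, with $C$ a curve and $D\in\Lambda$. Let $\cG$ consist of the objects $E\in\cA$ which are isomorphic to the ideal sheaf of a curve away from finitely many fibres. Equivalently, the torsion subsheaf of $\cH^0(E)$ is in $\cF$ and its torsion-free quotient is in $\cI$. Membership of $\cG$ is unaffected by morphisms with kernel and cokernel in $\cA_0$. Put
$$
\cG_\circ=\{E\in\cG:\Hom(E,\cA_0)=0\}.
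$$
Note that an object $E\in\cA$ has $\Hom(E,\cA_0)=0$ if and only if it is a sheaf with $\Hom(E,\cF)=0$.

\begin{lemma}\label{core}
Every $E\in\cG$ has a unique subobject $E_\circ\in\cG_\circ$ with $E/E_\circ\in\cA_0$.
\end{lemma}

\begin{pf}
Replacing $E$ by $\cH^0(E)$, we may assume that it is a sheaf. If it has a non-zero map to an object of $\cF$, replace it by the kernel sheaf. The image sheaf is in $\cF$, so this lowers $d$ by at least $\frac12$. The process stops, because $d\ge0$ on sheaves in $\cG$ by (\ref{dpos}). Uniqueness follows from $\Hom(\cG_\circ,\cA_0)=0$.
\end{pf}

\begin{definition}\label{def:pair}
A \emph{perverse $\pi$-stable pair} is an object $E\in\cG$ such that (1) every non-zero quotient of $E$ in $\cA_0$ has $\chi<0$, and (2) every subobject of $E$ in $\cA_0$ has $\chi\ge0$. We denote the collection of these objects by $\cG_\pi$.
\end{definition}

\subsection*{The destabilizing objects}

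Let $\cU\subset\cA_0$ consist of the objects all of whose non-zero quotients have $\chi<0$. It is closed under quotients and extensions, and it will play the part of $\Pp[-1]$. Call a non-zero object $U\in\cA_0$ \emph{elementary} if there is an exact sequence
\begin{equation}\label{elem}
0\to U\to G\to\OO\to0,\qquad G\in\cG_\circ .
\end{equation}
For one-dimensional fibres, the key fact is that $H^1(\OO_C)=0$ for vertical curves $C$. Part (a) below is its replacement.

\begin{lemma}\label{U}
\begin{enumerate}
\item[(a)] An elementary object $U$ has $H^2(U)=0$ and lies in $\cU$.
\item[(b)] Any $A\in\cA_0$ with $H^1(A)\neq0$ has an elementary subobject.
\item[(c)] $\cU$ is the extension closure of the elementary objects. In particular $H^2$ vanishes on $\cU$.
\item[(d)] $\cU$ is open in $\fM$.
\end{enumerate}
\end{lemma}

\begin{pf}
(a) Let $\mathfrak m$ be the ideal of a closed point of $X$. Since $\Hom(G,\cF)=0$, the sheaves $G/\mathfrak m^nG$ are in $\cT$, so they have no $H^2$. The theorem on formal functions gives $R^2\pi_*G=0$. As $R^1\pi_*\OO=0$, we get $R^2\pi_*U=0$, that is, $H^2(U)=0$. The sequence (\ref{elem}) does not split, so $H^1(U)\neq0$, and $\chi(U)<0$ by (\ref{amp}). A non-zero quotient $U/U'$ is again elementary, as one sees from $G/U'$. Hence $U\in\cU$.

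(b) Take a non-split extension $0\to A\to E\to\OO\to0$. The cokernel of $E_\circ\to\OO$ is a quotient of $\OO$ in $\cA_0$, hence zero. Its kernel is a subobject of $A$, and is non-zero because the extension does not split.

(c) A non-zero $A\in\cU$ has $\chi(A)<0$, so it has an elementary subobject $U$ by (b). Then $A/U\in\cU$ and $0\le-\chi(A/U)<-\chi(A)$. Now use induction.

(d) On the open substack of $\cA_0$ where $H^2(A)=0$, the spaces $H^1(A)$ form a vector bundle. So the universal extensions
$$
0\to A\to\widetilde A\to H^1(A)\otimes\OO\to0
$$
form a family. We claim that $A\in\cU$ if and only if $\Hom(\widetilde A,\cA_0)=0$. The latter condition is open by lemma~\ref{open}.

Suppose $\Hom(\widetilde A,\cA_0)=0$, and let $B$ be a non-zero quotient of $A$. Then $H^2(B)=0$ by (\ref{amp}). Also $H^1(B)\neq0$, since otherwise $A\to B$ would extend to $\widetilde A$. So $\chi(B)<0$.

Conversely, suppose $A\in\cU$, and let $f:\widetilde A\to B$ with $B\in\cA_0$. Then $f|_A$ induces zero on $H^1$. Filter $A$ by subobjects $A_i$ with elementary factors, and suppose that $f$ vanishes on $A_{i-1}$. Put $U=A_i/A_{i-1}$. The map $H^1(A_i)\to H^1(U)$ is onto by (c), so the induced map $U\to B$ is zero on $H^1$. It therefore extends to the object $G$ of (\ref{elem}), and so it vanishes. By induction $f|_A=0$, and then $f=0$ because $H^0(B)=0$.
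\end{pf}

By lemma~\ref{U}(a) and (b), the two conditions of definition~\ref{def:pair} may be written as
\begin{equation}\label{cond}
E/E_\circ\in\cU,\qquad \Hom(\cU,E)=0 .
\end{equation}

The next result explains the word ``pair'': each $E\in\cG_\pi$ is the shifted cone of a map out of $\OO$.

\begin{prop}\label{trivial}
Every $E\in\cG_\pi$ has a morphism $E\to\OO$ which is the inclusion of an ideal sheaf away from finitely many fibres. The only object of $\cG_\pi$ with class in $\OO+K_\pi$ is $\OO$.
\end{prop}

\begin{pf}
Let $I_C(D)$ be the torsion-free quotient of $\cH^0(E)$, and choose an effective $D'\ge D$ in $\Lambda$. In the diagram
$$
E\leftarrow\cH^0(E)\to I_C(D)\to\OO(D')\leftarrow\OO
$$
the backward arrows become invertible in $\cA/\cA_0$. So the diagram defines a morphism $E\to\OO$ in that category. As $E_\circ$ has no non-zero quotient in $\cA_0$ and $\OO$ has no non-zero subobject there, this morphism comes from a map $E_\circ\to\OO$. That map extends to $\phi:E\to\OO$, because
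$$
\Ext^1(E/E_\circ,\OO)=H^2(E/E_\circ)^*=0 .
$$

Now let $[E]\in\OO+K_\pi$. Then $L\cdot C=0$, so $C$ is vertical and $\phi$ has kernel and cokernel in $\cA_0$. The cokernel vanishes, being a quotient of $\OO$. The kernel $A$ has no elementary subobject, so $H^1(A)=0$ and $E\cong\OO\oplus A$. Thus $A$ is both a subobject and a quotient of $E$, which forces $A=0$. Finally, $\OO$ is itself in $\cG_\pi$ by (\ref{amp}).
\end{pf}

\begin{lemma}\label{simple}
The objects of $\cI$, $\cG_\circ$ and $\cG_\pi$ have only scalar endomorphisms.
\end{lemma}

\begin{pf}
This is clear for $\cI$. An endomorphism of $E\in\cG$ acts by a scalar on the torsion-free quotient of $\cH^0(E)$. After we subtract that scalar, its image lies in $\cA_0$. The image is both a subobject and a quotient of $E$, so it vanishes if $E$ is in $\cG_\circ$ or $\cG_\pi$.
\end{pf}

\subsection*{The Behrend function identity}

To compare with \cite{BS} we regard a map $\OO\to G$ as a complex in degrees $0$ and $1$. The category $\Pp$ is closed under extensions and quotients of sheaves, and Serre duality gives
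\begin{equation}\label{extP}
\Ext^i(P,\OO)=0\quad\text{for }P\in\Pp,\ i\le2 .
\end{equation}

\begin{lemma}\label{behrend}
Let $\OO\to G$ be a point of $\MO$ which is either a surjection or a $\pi$-stable pair, and let $E$ be the corresponding complex. Then $E$ has only scalar endomorphisms, $E$ determines the pair, and the Behrend functions satisfy $\nu_{\MO}(\OO\to G)=-\nu_{\fM}(E)$.
\end{lemma}

\begin{pf}
Let $P\in\Pp$ be the cokernel. An endomorphism vanishing on the ideal sheaf $\cH^0(E)$ comes from $\Hom(P[-1],E)=\Hom(P,G)=0$. Also $\Hom(E,\OO)=\CC$, since $G$ has codimension at least two. This gives the first two claims.

Let $E_R$ be a deformation of $E$ over a local Artin ring $R$. Its determinant is trivial, as $H^1(Y,\OO)=0$. So $E_R$ is a trivial line bundle away from the support of $G$, and a trivialization extends over this locus of codimension at least two to a map $\cH^0(E_R)\to\OO_{Y_R}$. The only other cohomology sheaf, $\cH^1(E_R)$, is filtered by quotients of the sheaf $P$. By (\ref{extP}) and the K\"unneth formula, $\Ext^i(\cH^1(E_R),\OO_{Y_R})=0$ for $i\le2$. Hence our map extends uniquely to $E_R\to\OO_{Y_R}$, and it freely generates the $R$-module of such maps. Its cone is a deformation of $G$, so is a flat family of sheaves.

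Thus every deformation of $E$ comes from a deformation of the pair, compatibly with any given lift over a quotient of $R$. The map $\MO\to\fM$ is therefore smooth at our point, with fibre $\CC^*$. A smooth map of relative dimension one changes the Behrend function by a sign \cite[proposition 1.5]{Beh}.
\end{pf}

\section{Boundedness}\label{sec:bound}

A collection of objects of $\cA$ is \emph{bounded} if it lies in an open substack of finite type. It is \emph{constructible} if it meets each such substack in a constructible set.

\begin{definition}
A collection is \emph{Laurent} if $d\ge0$ on it and, for every $a$, its objects with $d\le a$ and $\chi\ge-a$ are bounded. It is \emph{positive} if moreover each of its non-zero objects with $d=0$ has $\chi<0$.
\end{definition}

In a Laurent collection, an upper bound on $d$ gives an upper bound on $\chi$. So the pairs $(d,-\chi)$ which occur are well ordered lexicographically.

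Write $\cB*\cC$ for the collection of objects having a subobject in $\cB$ with quotient in $\cC$. If $\cB$ and $\cC$ are Laurent, so is $\cB*\cC$. If they are also constructible, so is $\cB*\cC$, by Chevalley's theorem.

The extension closure of a positive collection is positive. Indeed, consider an iterated extension with $d\le a$ and $\chi\ge-a$. It has at most $2a$ factors with $d>0$, and their Euler characteristics are bounded above. This bounds the number of remaining factors, and bounds $\chi$ below on every factor.

\begin{lemma}\label{laurent}
The collection $\cI$ is Laurent and constructible. The collections $\cF$, $\cU$ and $\Pp[-1]$ are positive.
\end{lemma}

\begin{pf}
By (\ref{dpos}) and lemma~\ref{hodge}, a bound on $d(I_C(D))$ leaves finitely many $D$ and finitely many homology classes for $C$. A lower bound on $\chi(I_C(D))$ is then an upper bound on $\chi(\OO_C)$. For curves of bounded degree $\chi(\OO_C)$ is bounded below, so only finitely many Hilbert schemes occur.

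A semistable sheaf in $\cF$ has $0<r\le d/\epsilon$. By (\ref{bogineq}), those with $d\le a$ and $\chi\ge-a$ have finitely many Hilbert polynomials, so they are bounded \cite[theorem 3.3.7]{HL}. Hence $\cF$ is positive.

If $U$ is elementary, then $\cH^0(U)\in\cF$, and (\ref{elem}) shows that $\cH^1(U)=\OO_V$ for a vertical subscheme $V$. The object $\OO_V[-1]$ has the same $d$ and $\chi$ as $I_V\in\cI$, and $d=0$ only if $V$ is finite. So the objects $\OO_V[-1]$ form a positive collection. By lemma~\ref{U}(c), $\cU$ is positive.

For $P\in\Pp$, the number $d(P[-1])$ is the degree of $P$, and $\chi(P[-1])=-h^0(P)$. Every subsheaf of $P$ has Euler characteristic at most $h^0(P)$. So a bound on $h^0(P)$ bounds the length of the zero-dimensional part of $P$ and the maximal slope of its pure quotient. We conclude by \cite[theorem 3.3.7]{HL} again.
\end{pf}

\section{The motivic Hall algebra}\label{sec:hall}

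Let $\mathrm H(\cA)$ be the motivic Hall algebra of the open heart $\cA$, graded by $K(Y)$; see \cite{Bri1} and \cite[\S2]{TodHall}. Its product $*$ parametrizes extensions, with the subobject on the left. Let $\LL$ be the class of the affine line. An element is \emph{regular} if it is a linear combination of classes of varieties mapping to $\cA$. Here the coefficients lie in the rational Grothendieck ring of varieties, with $\LL$ and all $[\PP^n]$ inverted.

We complete both $\mathrm H(\cA)$ and $\TT$ by allowing sums over classes with $d\ge0$ which have, for each $a$, finitely many terms with $d\le a$ and $\chi\ge-a$. A constructible Laurent collection $\cB$ then defines an element $1_\cB$.

Call a subcategory $\cR\subset\cA$ \emph{admissible} if it is open, positive, and closed under extensions and direct summands. A class has only finitely many decompositions into classes of non-zero objects of such an $\cR$, so $\log1_\cR$ is defined. We use the following two known results.

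\begin{theorem}\label{cited}
\begin{enumerate}
\item[(a)] The regular elements form a subalgebra. Modulo $\LL-1$ it is a commutative Poisson algebra, with bracket $(f*g-g*f)/(\LL-1)$. There is a Poisson homomorphism $I$ from this quotient to $\TT$, which sends a variety $M$ parametrizing objects of class $v$ to $\chi(M,\nu_\fM)\,x^v$.
\item[(b)] If $\cR$ is admissible, then $(\LL-1)\log1_\cR$ is regular.
\end{enumerate}
\end{theorem}

Part (a) is \cite[theorems 5.1 and 5.2]{Bri1}, combined with Toda's extension to complexes \cite[\S2]{TodHall} of the Behrend function identities of \cite{JS}. Part (b) is Joyce's no-poles theorem \cite[theorem 8.7]{Joy}. See \cite[theorem 6.3]{Bri2} for this formulation, and \cite{BR} and \cite[\S5]{BCR} for general subcategories and tilted hearts.

For admissible $\cR$ put
$$
\eta(\cR)=I\bigl((\LL-1)\log1_\cR\bigr).
$$
As in \cite[corollary 6.4]{Bri2}, conjugation by $1_\cR$ preserves regular elements, and $I$ carries it to the Poisson automorphism $\exp\{\eta(\cR),-\}$. The exponential converges because $\cR$ is positive.

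Let $\cB$ be a constructible Laurent collection of rank one objects with only scalar endomorphisms. In each class it is a finite union of strata $M\times B\CC^*$, since the determinant trivializes the gerbe. So $(\LL-1)1_\cB$ is regular, and we put
$$
Z(\cB)=-I\bigl((\LL-1)1_\cB\bigr).
$$
By lemma~\ref{behrend}, and because twisting by $\OO(D)$ is an automorphism of $\fM$,
\begin{equation}\label{ZI}
Z(\cI)=x^\OO\,\hDT(Y).
\end{equation}

\begin{lemma}\label{wall}
Let $\cR$ be admissible. Let $\cB$ and $\cC$ be collections of rank one objects with only scalar endomorphisms, such that
$$
\cR*\cB=\cC*\cR,\qquad \Hom(\cR,\cB)=\Hom(\cC,\cR)=0 .
$$
If one of $\cB$, $\cC$ is Laurent and constructible, then both are, and
$$
Z(\cC)=\exp\{\eta(\cR),-\}\,Z(\cB).
$$
\end{lemma}

\begin{pf}
The collection $\cE=\cR*\cB=\cC*\cR$ is Laurent and constructible. Let $\cR'$ consist of the non-zero objects of $\cR$. Then $\cB=\cE\setminus(\cR'*\cE)$ and $\cC=\cE\setminus(\cE*\cR')$, which gives the first claim. The vanishing of the $\Hom$ groups makes each of the two exact sequences attached to an object of $\cE$ unique. So the two stacks of extensions map to $\cE$ by equivalences on $\CC$-points, and
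$$
1_\cR*1_\cB=1_\cE=1_\cC*1_\cR .
$$
Multiply on the right by $(\LL-1)1_\cR^{-1}$ and apply $I$.
\end{pf}

\section{Equations in the Hall algebra}\label{sec:eq}

The categories $\cF$, $\cU$ and $\Pp[-1]$ are admissible, by lemmas~\ref{open}, \ref{U} and~\ref{laurent} and semicontinuity of $h^1$. We pass from $\cI$ to $\cG_\pi$ by way of $\cG_\circ$. Put
$$
\FF=\exp\{\eta(\cF),-\},\qquad h=\eta(\cU),\qquad \bS=\FF^{-1}\circ\exp\{h,-\}.
$$

\begin{prop}\label{two}
The collection $\cG_\pi$ is Laurent and constructible, and $Z(\cI)=\bS(Z(\cG_\pi))$.
\end{prop}

\begin{pf}
The collection of sheaves in $\cG$ is $\cF*\cI$. A quotient in $\cA$ of a sheaf is a sheaf, so by lemma~\ref{core} this collection is also $\cG_\circ*\cF$. By lemmas~\ref{simple} and~\ref{wall}, $\cG_\circ$ is Laurent and constructible, and $Z(\cG_\circ)=\FF(Z(\cI))$.

Let $\cE$ consist of the objects of $\cG$ satisfying condition (1) of definition~\ref{def:pair}. Then $\cE=\cG_\circ*\cU$, so $\cE$ is Laurent. It contains $\cU*\cG_\pi$, because $\cU$ is closed under quotients and extensions.

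Conversely, suppose that $E\in\cE$ is not in $\cG_\pi$. By (\ref{cond}) it has a non-zero subobject $U\in\cU$. Then $E/U\in\cE$, and $(d,-\chi)$ is lexicographically smaller on $E/U$ than on $E$. By well-ordering, finitely many such steps lead to an object of $\cG_\pi$. So $\cE=\cU*\cG_\pi$. Lemma~\ref{wall} now shows that $\cG_\pi$ is Laurent and constructible, and that $Z(\cG_\circ)=\exp\{h,-\}Z(\cG_\pi)$.
\end{pf}

The series $\hTP(Y)$ of the introduction is defined by $Z(\cG_\pi)=x^\OO\,\hTP(Y)$. The same lemma handles the pairs of \cite{BS}, for any contraction.

\begin{prop}\label{old}
We have $\DT(Y)=\Phi\cdot\TP(Y)$, where $\Phi$ has constant term $1$ and involves only monomials $q^\gamma$ with $\gamma$ exceptional and $\chi(\gamma)\ge0$.
\end{prop}

\begin{pf}
Let $\cR=\Pp[-1]$, let $\cB$ consist of the complexes of $\pi$-stable pairs, and let $\cC$ consist of the ideal sheaves of curves. Let $\cE$ consist of all complexes $\OO\to G$ with $\dim G\le1$ and cokernel in $\Pp$. All four collections lie in $\cA$.

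Clearly $\cE\subset\cC*\cR$. Conversely, given an extension $I_C\to E\to P[-1]$, the inclusion $I_C\to\OO$ extends to $E$ by (\ref{extP}). Its cone is an extension of $P$ by $\OO_C$, so $E\in\cE$.

Dividing $G$ by its largest subsheaf in $\Pp$ shows that $\cE\subset\cR*\cB$. Conversely, given an extension $P[-1]\to E\to(\OO\to G')$ with last term in $\cB$, the cone $G$ of the composite $E\to\OO$ is an extension of $G'$ by $P$. The cokernel of $\OO\to G$ is an extension of that of $\OO\to G'$ by a quotient of $P$, so $E\in\cE$.

We have $\Hom(\cC,\cR)=0$ for degree reasons, and $\Hom(\cR,\cB)=0$ by (\ref{extP}). Lemmas~\ref{behrend} and~\ref{wall} give
$$
x^\OO\,\DT(Y)=\exp\{\eta(\cR),-\}\bigl(x^\OO\,\TP(Y)\bigr).
$$
Write $\eta(\cR)=\sum N_\gamma q^\gamma$, a sum over classes of sheaves in $\Pp$. These monomials Poisson commute with all $q^\alpha$ for $\alpha\in F_1K(Y)$, and $\{q^\gamma,x^\OO\}=\chi(\gamma)q^\gamma x^\OO$. So the claim holds with $\Phi=\exp\sum\chi(\gamma)N_\gamma q^\gamma$.
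\end{pf}

\section{The change of variables and the main theorems}\label{sec:rule}

\subsection*{Recovering $\bS$ from the exceptional series}

Put
$$
\tau=x^\OO\,\hDTe(Y)=\sum_w\tau_wx^w .
$$
This is the part of $Z(\cI)$ supported on the coset $\OO+K_\pi$. The automorphisms $\FF$ and $\exp\{h,-\}$ preserve each coset of $K_\pi$. Taking this part of proposition~\ref{two}, and using proposition~\ref{trivial}, we obtain
\begin{equation}\label{tau}
\bS(x^\OO)=\tau,\qquad\text{that is,}\qquad \FF(\tau)=\exp\{h,-\}\,x^\OO .
\end{equation}
Every class in the support of $h$ has $\chi<0$, and $\chi(\OO)=0$. So every term of $\FF(\tau)$ other than $x^\OO$ has $\chi<0$. We will see that this property determines $\FF$.

\begin{definition}
A series $J=\sum J_vx^v$ in the completion of $\TT$ is \emph{periodic} if
\begin{enumerate}
\item it is supported on classes $v\in K_\pi$ with $r(v)>0$ and $\mu(v)\le-\epsilon$;
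\item $J_{v(-\omega)}=J_v$ for all such classes; and
\item its support satisfies (\ref{bogineq}) for some constant $c$.
\end{enumerate}
\end{definition}

Let $J^\mu$ be the part of $J$ of slope $\mu$. Let $\FF_J$ be the composite of the automorphisms $\exp\{J^\mu,-\}$, with $\mu$ decreasing from left to right. Modulo terms with $d>a$, only finitely many of them are non-trivial.

The semistable vertical sheaves of slope $\mu\le-\epsilon$, together with zero, form an admissible category $\cF(\mu)$. Harder-Narasimhan filtrations express $1_\cF$ as the product of the $1_{\cF(\mu)}$ in decreasing order. Hence
\begin{equation}\label{geomJ}
\FF=\FF_J\quad\text{for}\quad J=\sum_{\mu\le-\epsilon}\eta(\cF(\mu)).
\end{equation}
This $J$ is periodic, by lemma~\ref{bog} and because twisting by $\OO(-\omega)$ preserves semistability and the Behrend function. Up to sign, its coefficients are the generalized DT invariants \cite{JS} of slope semistable vertical sheaves.

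\begin{lemma}\label{rec}
Let $J$ be any periodic series such that $\FF_J(\tau)$ has no term with $\chi>0$. Let $v_0\in K_\pi$ have $r(v_0)>0$, and put $v=v_0(-m\omega)$. For $m\gg0$,
\begin{equation}\label{recursion}
(-1)^{\chi(v)}\chi(v)\,J_v=\tau_{\OO+v}+\rho_v .
\end{equation}
Here $\rho_v$ is a finite sum of products $\tau_wJ_{v_1}\cdots J_{v_k}$ with $k\ge1$, whose coefficients depend only on the classes. Each $v_i$ either has $r(v_i)<r(v)$ or equals $v+j[\pt]$ with $j>0$.
\end{lemma}

\begin{pf}
Put $r=r(v)$, $d=d(v)$, $b=d/r$ and $\delta=bd/2-\chi(v)$. By (\ref{rr}), $r$ and $\delta$ are independent of $m$, while $b\to\infty$. Factor $\FF_J=\FF'\circ\FF''$, where $\FF''$ collects the slopes $\mu\le-b$. We claim that $x^{\OO+v}$ does not occur in $\FF''(\tau)$.

Suppose it does. Since $\FF''(\tau)=(\FF')^{-1}\FF_J(\tau)$, we can write $\OO+v=w+\sum v_i$, where $d(w)\ge0$ and $\chi(w)\le0$, and where each $v_i$ is in the support of $J$ with $\epsilon\le b_i<b$ for $b_i=-\mu(v_i)$. Write $r_i=r(v_i)$. Then
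$$
d=d(w)+\sum r_ib_i,\qquad \tfrac12bd-\delta=\chi(v)\le\sum r_i\bigl(\tfrac12b_i^2+c\bigr),
$$
the inequality coming from (\ref{bogineq}). Combining these,
\begin{equation}\label{estimate}
\tfrac12b\,d(w)+\sum r_i\Bigl(\tfrac12b_i(b-b_i)-c\Bigr)\le\delta .
\end{equation}
If $b_i\le b/2$, then $b_i(b-b_i)\ge\epsilon b/2$. If $b_i>b/2$, then $r_i<2r$, because $r_ib_i\le rb$. As $d$ takes values in $\frac12\ZZ$, we then have $b-b_i\ge1/(2rr_i)$, and so $b_i(b-b_i)\ge b/(8r^2)$. If there is no $v_i$ at all, then $d(w)=rb$. In all cases the left side of (\ref{estimate}) tends to infinity with $b$, uniformly in the decomposition. This proves the claim.

Now expand the coefficient of $x^{\OO+v}$ in $\FF''(\tau)$ directly. It is a sum over decompositions $\OO+v=w+\sum v_i$, with $w$ in the support of $\tau$ and $\mu(v_i)\le-b$. From $d\ge d(w)+b\sum r(v_i)$ we get $\sum r(v_i)\le r$. If some $r(v_i)$ equals $r$, then it is the only $v_i$, and $d(w)=0$. By (\ref{dpos}) this means that $w=\OO-j[\pt]$ and $v_i=v+j[\pt]$ with $j\ge0$. The term with $j=0$ comes from
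$$
\{J_vx^v,x^\OO\}=-(-1)^{\chi(v)}\chi(v)J_v\,x^{\OO+v},
$$
and the term with no $v_i$ is $\tau_{\OO+v}$. The remaining terms make up $\rho_v$.
\end{pf}

\begin{theorem}\label{rule}
There is exactly one periodic series $J$ such that $\FF_J(\tau)$ has no term with $\chi>0$. There is exactly one series $h$, supported on classes in $K_\pi$ with $\chi<0$, such that $\FF_J(\tau)=\exp\{h,-\}x^\OO$. In terms of these,
$$
\bS=\FF_J^{-1}\circ\exp\{h,-\}.
$$
\end{theorem}

\begin{pf}
Existence and the formula follow from (\ref{tau}) and (\ref{geomJ}).

Suppose that $J\neq J'$ are two solutions. Choose $v_0$ with $J_{v_0}\neq J'_{v_0}$ and $r(v_0)$ minimal. By (\ref{bogineq}) we may also arrange that $J$ and $J'$ agree on $v_0+j[\pt]$ for all $j>0$. By periodicity, $v=v_0(-m\omega)$ has the same properties. So $\rho_v$ is the same for $J$ and $J'$. For $m\gg0$ we have $\chi(v)\ne0$, and (\ref{recursion}) gives $J_v=J'_v$, a contradiction.

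Suppose that $h\neq h'$ are two solutions. Choose $v$ with $h_v\neq h'_v$ and $(d(v),-\chi(v))$ lexicographically minimal. Iterated brackets of length at least two which contribute to $x^{\OO+v}$ involve only smaller classes. So the two coefficients of $x^{\OO+v}$ differ by $\pm\chi(v)(h_v-h'_v)\neq0$, again a contradiction.
\end{pf}

In particular, the exceptional curve counts determine the generalized DT invariants of all two-dimensional slope semistable vertical sheaves. Reading (\ref{recursion}) in the other direction gives the non-vanishing we need.

\begin{corollary}\label{nonzero}
Suppose that $\Lambda\neq0$. There are an integer $r>0$ and exceptional classes $\alpha_m$, for $m\gg0$, such that
$$
\DT^{\alpha_m}(Y)\neq0,\qquad \omega\cdot\ch_2(\alpha_m)=rm+O(1),\qquad \chi(\alpha_m)=-\tfrac12rm^2+O(m).
$$
\end{corollary}

\begin{pf}
Let $J$ be as in (\ref{geomJ}). We first show that $J\neq0$. Otherwise $\FF$ is the identity, and by (\ref{tau}) every term of $\tau$ other than $x^\OO$ has $\chi<0$. Take $D\neq0$ in $\Lambda$. By lemma~\ref{hodge}, an element of $\Lambda$ is determined by its numerical class. So $x^{\OO(D)}$ and $x^{\OO(-D)}$ differ from $x^\OO$, and both occur in $\tau$ with coefficient $1$. But $\chi(\OO(D))=-\chi(\OO(-D))$ by Serre duality, a contradiction.

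Choose $v_0$ with $J_{v_0}\neq0$ and $r=r(v_0)$ minimal, and such that $J$ vanishes on $v_0+j[\pt]$ for all $j>0$. For $v=v_0(-m\omega)$ and $m\gg0$ we have $\rho_v=0$. Hence
$$
\tau_{\OO+v}=(-1)^{\chi(v)}\chi(v)J_{v_0}\neq0 .
$$
Let $D=\ch_1(v_0)\in\Lambda$. By the definition of $\tau$, this coefficient is $\DT^{\alpha_m}(Y)$ for $\alpha_m=\OO-\OO(-D)-v_0(-D-m\omega)$. The two estimates follow from (\ref{rr}).
\end{pf}

\begin{example}
Suppose that the only non-trivial fibre is a plane $D$, and let $v=[\OO_D(-k-3)]$ with $k\gg0$. The only semistable sheaf of this class is a rigid line bundle on $D$, so $J_v=-1$, and $\rho_v=0$. We have $\OO+v=[I_C(D)]$ for a plane curve $C$ of degree $k$, and $\chi(v)=N=\binom{k+2}{2}$. Equation (\ref{recursion}) gives $\DT^{[\OO_C]}(Y)=(-1)^{N-1}N$. This is the signed Euler characteristic of the linear system $\PP^{N-1}$ of such curves, as it should be.
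\end{example}

\subsection*{The proof of theorem~\ref{range}}

Suppose that $\Lambda=0$. The fibres have dimension at most one, so $R^1\pi_*\OO=0$ implies that $\OO_C\in\Pp$ for every vertical curve $C$. If $\OO\to G$ is a $\pi$-stable pair of exceptional class, its image is therefore in $\Pp$ and must vanish. Then $G$ is the cokernel, so it is in $\Pp$ and vanishes too. The exceptional part of proposition~\ref{old} now reads $\Phi=\DTe(Y)$, which gives (\ref{bs}). This step is the argument of \cite{BS}.

Conversely, suppose that (\ref{bs}) holds. Then proposition~\ref{old} gives $\DTe(Y)=\Phi$. So $\DT^\alpha(Y)=0$ for all exceptional $\alpha$ with $\chi(\alpha)<0$. By corollary~\ref{nonzero}, $\Lambda=0$.

It remains to treat the case $H^1(Y,\OO)\neq0$. We show that both conditions of the theorem then hold. We have $h^0(T_Y)=h^2(\OO)=h^1(\OO)>0$ and $Y$ is not uniruled, so $\Aut^0(Y)$ is an abelian variety of positive dimension. Its action descends to $X$ by Blanchard's lemma. A faithful action of an abelian variety has finite stabilizers, so no non-empty finite subset of $X$ is invariant. Hence $\Lambda=0$, and no non-zero vertical sheaf has invariant support.

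The $\pi$-stable pairs of a given class still form a constructible set of finite type, since that part of our argument did not use $H^1(Y,\OO)=0$. The group acts on this set and on the Hilbert scheme, preserving $\nu_{\MO}$. Orbits of positive dimension have Euler characteristic zero, so only fixed points contribute. A fixed $\pi$-stable pair has zero cokernel, and the structure sheaf of a fixed curve has no non-zero vertical subsheaf. So the two fixed loci coincide, and the only fixed vertical curve is empty. Thus $\TP(Y)=\DT(Y)$ and $\DTe(Y)=1$. \hfill $\blacksquare$

\subsection*{The proof of theorem~\ref{main}}

By (\ref{ZI}), proposition~\ref{two} and (\ref{tau}),
$$
\bS\bigl(x^\OO\,\hTP(Y)\bigr)=x^\OO\,\hDT(Y),\qquad \bS(x^\OO)=x^\OO\,\hDTe(Y).
$$
Since $\bS$ is a ring automorphism and $x^\OO$ is invertible, we may divide the first equation by the second. This gives
$$
\bS\bigl(\hTP(Y)\bigr)=\frac{\hDT(Y)}{\hDTe(Y)} .
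$$
The series $\eta(\cF)$ and $h$ are supported on $K_\pi$, so $\bS(q^\alpha)=g_\alpha q^\alpha$ with $g_\alpha$ supported on $K_\pi$. Theorem~\ref{rule} determines $\bS$ from $\hDTe(Y)$.

If $\Lambda=0$, then $K_\pi\subset F_1K(Y)$, on which the Euler form vanishes. So $g_\alpha=1$ for all $\alpha\in F_1K(Y)$, and these are the only classes occurring in $\hTP(Y)$. The right-hand side is $\DT(Y)/\DTe(Y)$, and hence $\hTP(Y)=\TP(Y)$ by theorem~\ref{range}. \hfill $\blacksquare$

\end{document}
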